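\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}{\noindent{\bf Proof --}}{\hfill$\square$\par\vspace{3mm}}

\begin{document}

\begin{center}
{\Large\bf One-directional quantum dynamics on networks: a classification of the systems which reach a decision}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non self-adjoint hopping Hamiltonians, together with a normalized wave function, have been proposed to describe agents who exchange information and finally reach an equilibrium. We determine all the networks of two-level agents for which this happens. On a connected network the occupation numbers converge, for all positive couplings and all initial configurations, if and only if the network is acyclic, or a ring of odd length, or one of four exceptional networks with seven agents. We also find the networks for which they converge for almost all couplings, and those for which they converge from every initial vector. As an application, we compute the final distribution of information on any odd ring and show how to prescribe it.
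\end{abstract}

\section{Introduction}\label{sect1}

When ladder operators are used to model a group of interacting agents, the outcome of the model is usually read from the large time behaviour of some mean values, \cite{book}. In Decision Making these limits are the decisions of the agents, so that one needs to know whether they exist. A self-adjoint Hamiltonian on a finite-dimensional space produces only constant or oscillating mean values. To avoid this, Bagarello proposed in \cite{bag} to use terms $b_i^\dagger b_j$ without their adjoints, and to normalize the wave function at each time. He found asymptotic values in several models with two or three agents, the richest one being a ring of three agents exchanging information.

Later work on this dynamics has dealt with conserved quantities, \cite{bag26}, and with political consensus, \cite{baglia}. In the latter paper two agents coupled in both directions are found to oscillate, so that $H\neq H^\dagger$ is not enough to produce an equilibrium. The same evolution is studied in the physics of non-Hermitian fermions. There it is known that a steady state is obtained by filling the modes whose eigenvalues have the largest imaginary parts, see \cite{orito,soares,baner}. In the form derived in \cite{soares}, this rule requires a diagonalizable Hamiltonian and a non-degenerate dominant state. It does not say which networks satisfy these assumptions, nor whether the agents can still reach an equilibrium when they fail.

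Here we answer these questions for any number of fermionic agents, with necessary and sufficient conditions which involve only the cycles of the network. To our knowledge no such classification was available. It shows that the equilibria of \cite{bag} are rather special. For instance, they are destroyed by attaching to the three-agent ring a fourth agent who only listens. It also contains four sporadic networks.

Besides the filling rule, we borrow the imaginary gauge transformation of Hatano and Nelson, \cite{hn}, which has been used on directed graphs in \cite{liu}. The spectral side of the problem is close to the theory of sign patterns, in particular to Eschenbach's study of the patterns which require exactly one real eigenvalue, \cite{esch}. We need to control coincidences among {\em all} the imaginary parts, and to prove that they can be seen in the occupation numbers. This leads to the location of the roots of trinomials, a classical subject going back to Egerv\'ary and others, see \cite{tdw}. The facts we need on these roots are proved below.

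In Section \ref{sect2} we state the results and prepare some tools. Section \ref{sect3} treats almost all couplings, and Section \ref{sect4} all couplings. In Section \ref{sect5} we return to information dynamics, and we conclude in Section \ref{sect6}.

\section{Dynamics on a network: theory}\label{sect2}

\subsection{The model and the results}

A {\em network} is a directed graph $G$ on a set $V$ of $N$ agents, without loops or multiple arcs. Opposite arcs are allowed. Cycles are always directed and simple. We assume that $G$ is connected when orientations are ignored, since different components evolve independently. A {\em choice of couplings} is a matrix $A$ with $A_{ij}>0$ if $j\to i$ is an arc, and $A_{ij}=0$ otherwise. We put
\begin{equation}\label{21}
H=\sum_{i,j}A_{ij}\,b_i^\dagger b_j,\qquad \{b_i,b_j^\dagger\}=\delta_{ij},\qquad \{b_i,b_j\}=0,
\end{equation}
and, following \cite{bag},
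\begin{equation}\label{22}
\Psi(t)=e^{-iHt}\Psi(0),\qquad n_j(t)=\frac{\langle\Psi(t),N_j\Psi(t)\rangle}{\|\Psi(t)\|^2},\qquad N_j=b_j^\dagger b_j .
\end{equation}

We identify the Hilbert space with the exterior algebra of $\C^V$. A {\em configuration} is a vector $\varphi_S=\bigwedge_{j\in S}e_j$, where $S\subseteq V$ is the set of informed agents. These are the initial states used in \cite{bag}. We write $\psi_X$, or $\psi(X)$, for the component of $\psi$ along $\varphi_X$. For a Slater determinant $y_1\wedge\dots\wedge y_k$ this is the minor of $(y_1,\dots,y_k)$ on $X$, and we use the same notation for row vectors. On such a state $e^{-iHt}$ acts by applying $U(t)=e^{-iAt}$ to each factor.

\begin{defn}
A choice of couplings {\em settles} if all the $n_j(t)$ have a limit for $t\to\infty$, for every initial configuration $\varphi_S$.
\end{defn}

\begin{thm}\label{thmA}
Lebesgue almost every choice of couplings on $G$ settles if and only if one of the following holds:
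\begin{enumerate}
\item[(a)] $G$ is acyclic;
\item[(b)] $G$ has a cycle through all the agents, all its cycles have odd length, and any two of them have a common agent.
\end{enumerate}
\end{thm}

A {\em ring} is a network consisting of a single cycle. The four {\em exceptional heptagons} are obtained from the ring $0\to1\to\dots\to6\to0$ by adding one of the following sets of arcs:
\begin{equation}\label{23}
\{2\to0\},\qquad \{2\to0,\ 3\to1\},\qquad \{2\to0,\ 4\to2\},\qquad \{2\to0,\ 3\to1,\ 4\to2\}.
\end{equation}

\begin{thm}\label{thmB}
Every choice of couplings on $G$ settles if and only if $G$ is acyclic, or a ring of odd length, or, up to relabelling, an exceptional heptagon. On these networks the normalized mean value of every operator converges whenever $\Psi(0)$ is a Slater determinant.
\end{thm}

\begin{cor}\label{corC}
The $n_j(t)$ converge for all couplings and {\em all} initial vectors if and only if $G$ is acyclic or the ring with three agents.
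\end{cor}

The fermionic models of Section 3 of \cite{bag} are acyclic, and those of its Section 4 are rings with three agents. By Corollary \ref{corC} there is no other kind of network with unconditional convergence.

\subsection{Some tools}

For any $\Psi(0)\neq0$, the Jordan form of $H$ gives
\begin{equation}\label{24}
\Psi(t)=t^me^{\gamma t}\big(F(t)+o(1)\big),\qquad F(t)=\sum_\nu c_\nu e^{-i\nu t},
\end{equation}
where the {\em frequencies} $\nu$ are real and $c_\nu\ne0$ is an eigenvector of $H$ with eigenvalue $\nu+i\gamma$. The $c_\nu$ are linearly independent, so $\|F(t)\|$ is bounded away from zero. Up to $o(1)$, normalized mean values can therefore be computed on $F(t)$. The resulting functions are almost periodic, and converge only if they are constant. In particular all mean values converge when there is a single frequency.

\begin{lemma}\label{suff}
If $G$ is acyclic, all mean values converge for every $\Psi(0)$. If the $N$ eigenvalues of $A$ have pairwise different imaginary parts, they converge for every Slater determinant $\Psi(0)$.
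\end{lemma}

\begin{proof}
In the first case $A$ and $H$ are nilpotent, and the only frequency is zero. In the second case order the eigenvectors $f_\mu$ of $A$ by decreasing $\im\mu$. By Gaussian elimination we may assume that the first non zero components of the factors of $\Psi(0)$, in this basis, lie along different eigenvectors. Each factor then evolves as a multiple of $e^{-i\mu t}(f_\mu+o(1))$, with different $\mu$'s. So there is a single frequency.
\end{proof}

To prove non-convergence it is easier to work with the probabilities $p_X(t)=|\Psi_X(t)|^2/\|\Psi(t)\|^2$. We say that $A$ {\em oscillates} if, for some initial configuration, some $p_X(t)$ has no limit. A {\em gauge} is a positive diagonal matrix $D=\mathrm{diag}(d_j)$. It acts on couplings by $A\mapsto DAD^{-1}$ and on states by $\varphi_X\mapsto d_X\varphi_X$, where $d_X=\prod_{j\in X}d_j$. Finally, $K\subseteq V$ is {\em convex} if no directed path leaves $K$ and then returns to it.

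\begin{lemma}\label{gauge}
\begin{enumerate}
\item[(i)] Suppose that some $p_X(t)$ has no limit for the data $A,\Psi(0)$. Then this remains true after any gauge transformation of the data and, for almost every gauge, some $n_j(t)$ has no limit.
\item[(ii)] If $A$ oscillates, so do its positive multiples and its transpose.
\item[(iii)] If the restriction $A_K$ of $A$ to a convex set $K$ oscillates, so does $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All the $p_X$ converge exactly when $|F_X(t)|^2=\kappa(t)|F_X(0)|^2$ with $\kappa$ independent of $X$. A gauge replaces $F_X$ by $d_XF_X$, which preserves this condition. Put $\xi_j=d_j^2$ and $\Xi_t(\xi)=\sum_X|F_X(t)|^2\prod_{j\in X}\xi_j$. After the transformation, $n_j(t)=\xi_j\partial_j\log\Xi_t+o(1)$. If all the $n_j$ converge for a set of $\xi$ of positive measure, the rational functions $\partial_j\log(\Xi_t/\Xi_0)$ vanish on that set, and hence identically. Then $\Xi_t=\kappa(t)\Xi_0$, and all the $p_X$ converge.

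(ii) Positive multiples only rescale time. Since $A$ is real and traceless, $U^{-1}=\overline U$ and $\det U=1$. Jacobi's identity for complementary minors gives $|\det U_{X,S}|=|\det (U^T)_{V\setminus X,V\setminus S}|$.

(iii) Let $T$ be the set of agents outside $K$ which can be reached from $K$. No arc leaves $T$, and none leaves $K\cup T$. By block triangularity the only non zero amplitudes starting from $\varphi_{S\cup T}$, $S\subseteq K$, are those of $X\cup T$, $X\subseteq K$. They equal $\pm\det U_{T,T}\,\det(e^{-iA_Kt})_{X,S}$.
\end{proof}

\begin{lemma}\label{test}
Suppose that $F$ has at least two frequencies, and let $c_+$ and $c_-$ be the coefficients of the largest and of the smallest one. If all the $p_X(t)$ have limits $p_X$, then $p_X>0$ whenever $F_X\not\equiv0$, and
\begin{equation}\label{25}
\overline{c_+(X)}\,c_-(X)=p_X\,\langle c_+,c_-\rangle\qquad\mbox{for all }X.
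\end{equation}
\end{lemma}

\begin{proof}
We have $|F_X(t)|^2=p_X\|F(t)\|^2$ for all $t$. Compare the terms of highest frequency on the two sides.
\end{proof}

We will often compute $F$ as follows. Let the eigenvalues of $A$ be simple, with right and left eigenvectors $f_\mu$ and $g_\mu$ normalized by $g_\mu f_\mu=1$. Fix a value $h$ of $\im\mu$. Let $I=\{\mu:\im\mu>h\}$, and let $f_I$, $g_I$ be the wedge products of the corresponding eigenvectors. If $|S|=|I|+1$, the Cauchy--Binet formula shows that, up to a common phase,
\begin{equation}\label{26}
F(t)=\sum_{\im\mu=h}(g_I\wedge g_\mu)_S\;e^{-it\re\mu}\,f_I\wedge f_\mu,
\end{equation}
provided that this sum is not zero.

For the ring on $\mathbb Z_L$ with unit couplings, putting $\eta=e^{2\pi i/L}$, the eigenvalues and (unnormalized) eigenvectors are
\begin{equation}\label{27}
\eta^p,\qquad f_p(j)=\eta^{-pj},\qquad g_p(j)=\eta^{pj}.
\end{equation}
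Any minor formed with consecutive values of $p$ and with arbitrary distinct agents is a non zero multiple of a Vandermonde determinant, and so does not vanish. We call this the {\em Vandermonde property}.

\section{Almost all couplings}\label{sect3}

We begin with the sufficiency in Theorem \ref{thmA}. Case (a) is in Lemma \ref{suff}. Whenever any two cycles of $G$ meet, the expansion of the determinant in cycles gives
\begin{equation}\label{31}
\det(x-A)=x^N-\sum_\ell a_\ell\,x^{N-\ell},
\end{equation}
where $a_\ell$ is the sum, over the cycles of length $\ell$, of the products of their couplings. In case (b), $N$ and all the $\ell$'s are odd, and $a_N>0$. Hence there is exactly one real root, which is positive and simple.

Call $z_1,\dots,z_N$ the roots, and let $Q=\prod(z_i+z_j-z_p-z_q)$, the product being over all ordered pairs of different multisets $\{i,j\}$, $\{p,q\}$. By symmetry $Q$ is a polynomial in the couplings. It does not vanish at the unit ring of odd length $N$. Indeed two $N$-th roots of unity never add up to zero, and two numbers of modulus one are determined by their sum if this is not zero. So $Q\neq0$ almost everywhere. Where $Q\neq 0$ the roots are simple, and two different non real roots cannot have the same imaginary part, since this would give $z+\overline{z'}=z'+\overline z$. Lemma \ref{suff} applies.

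For the necessity we will show that, on any other network, a set of couplings of positive measure oscillates. This is enough: gauges act as translations on the logarithms of the couplings, so Lemma \ref{gauge}(i) and Fubini's theorem give a set of positive measure which does not settle. There are three cases.

\subsection{Case 1: an even cycle, or two disjoint cycles}

In Cases 1 and 2 the network is strongly connected and $N\geq2$. By the Perron--Frobenius theorem, \cite{hj}, the spectral radius $r$ of $A$ is a simple eigenvalue, with strictly positive right and left eigenvectors $f$ and $g$. The sum of the other generalized eigenspaces is $E=\{y:gy=0\}$.

\begin{lemma}\label{perron}
Let $\omega$ be a (possibly empty) wedge product of vectors of $E$, and let $y\in E$ satisfy $\omega\wedge y\neq0$. Then:
\begin{enumerate}
\item[(i)] $(\omega\wedge f)_X\,(\omega\wedge y)_X\neq0$ for some $X$;
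\item[(ii)] if, for some initial configuration, $c_+$ and $c_-$ are non zero multiples of $\omega\wedge f$ and $\omega\wedge y$, then $A$ oscillates.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are gauge invariant. With $d_j=\sqrt{g(j)/f(j)}$ the right and left Perron vectors coincide, so we may assume $E=f^\perp$. We may also take $\|\omega\|=\|f\|=1$, and $y$ orthogonal to the factors of $\omega$. Then
\[
\langle\omega\wedge f,\omega\wedge y\rangle=0,\qquad \langle\omega\wedge f,N_j(\omega\wedge y)\rangle=f(j)\,y(j).
\]
Since $f>0$, the last expression is not zero for some $j$. As $N_j$ is diagonal in the basis $\varphi_X$, (i) follows. The first identity and (i) are incompatible with \eqref{25}, which proves (ii).
\end{proof}

\begin{prop}\label{case1}
If $G$ is strongly connected and $A$ has a simple real eigenvalue $\mu\neq r$, then $A$ oscillates.
\end{prop}

\begin{proof}
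Consider a Jordan block $B$ of $A$, with eigenvalue $z_B$ and chain $u_1,\dots,u_p$. On $\bigwedge^jB$ the operator $H-jz_B$ has non negative entries and lowers the sum of the indices by one. Hence $e^{-iHt}$ is $e^{-ijz_Bt}$ times a polynomial in $t$ of degree $j(p-j)$. Its leading coefficient sends $u_{p-j+1}\wedge\dots\wedge u_p$ to a non zero multiple of $u_1\wedge\dots\wedge u_j$, and annihilates the other basis vectors.

The fastest growth thus occurs for $j=p$ if $\im z_B>0$, for $j=0$ if $\im z_B<0$, and for $j=\lfloor p/2\rfloor$ or $\lceil p/2\rceil$ if $z_B$ is real. Call $j_B$ the smallest optimal value, and take $|S|=1+\sum_Bj_B$. In this sector the growth is maximal exactly when one real block of odd size contains $j_B+1$ quanta and every other block contains $j_B$. Up to a common phase we get
\begin{equation}\label{32}
F(t)=\sum_B\kappa_B\,(\omega^*\wedge y_B^*)_S\;e^{-iz_Bt}\,\omega\wedge y_B,\qquad \kappa_B\neq0,
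\end{equation}
provided that the sum, which runs over the real blocks of odd size, is not zero. Here $\omega$ is the product of the first $j_B$ vectors of all the chains, and $\omega^*$ is the product of the duals of the last $j_B$ vectors. Moreover $y_B$ is the middle vector of $B$, and $y_B^*$ is its dual.

The blocks of $r$ and $\mu$ have $j_B=0$. By Lemma \ref{perron}(i), applied to $A^T$, we can choose $S$ so that both appear in \eqref{32}. The largest frequency is that of $r$, with coefficient proportional to $\omega\wedge f$. The smallest has coefficient $\omega\wedge y$ with $y\in E$. Lemma \ref{perron}(ii) concludes the proof.
\end{proof}

If $G$ has an even cycle, put the coupling 1 on it. If it has two disjoint cycles, put 1 on the first and 2 on the second. With all the other couplings equal to zero, there are two simple real eigenvalues. These stay simple and real under small real perturbations. So Proposition \ref{case1} applies on an open set of positive couplings.

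\subsection{Case 2: no cycle through all the agents}

In this case the competition is between $r$ and the eigenvalue zero. The Jordan blocks of the latter may all have even size, and then \eqref{32} has a single frequency. The initial configuration must be chosen with more care.

\begin{prop}\label{case2}
Let $G$ be strongly connected, with $N\geq2$. Suppose that all its cycles are odd, that any two of them meet, and that none contains all the agents. Then a set of couplings of positive measure oscillates.
\end{prop}

\begin{proof}
Let $C\simeq\mathbb Z_L$ be a longest cycle, $L=2w+1$, and let $O=V\setminus C$. By \eqref{31}, zero is an eigenvalue of multiplicity $|O|$ for all positive couplings. Let $\Pi$ be its spectral projection, and $Z$ the range of $\Pi$. The principal part of $R(x)=(x-A)^{-1}$ at $x=0$ is $\sum_{n\geq0}A^n\Pi\,x^{-n-1}$. The Laurent coefficients of $R$ are rational functions of the couplings, whose denominators are powers of $a_L$.

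\vspace{2mm}\noindent{\em Step 1: an order on the agents.} Let $d(u,v)$ be the order of the pole of $R_{vu}$ at zero for generic couplings, which is the largest order that occurs. Write $u\prec v$ if $d(u,v)\geq1$. We claim that
\begin{equation}\label{33}
u\prec v\prec v'\quad\Longrightarrow\quad d(u,v')\geq d(u,v)+d(v,v')-1.
\end{equation}
Let $M_s$ be the diagonal matrix with $s>0$ in position $v$ and 1 elsewhere. We have $(xM_s-A)^{-1}=(x-M_s^{-1}A)^{-1}M_s^{-1}$, and $M_s^{-1}A$ is again a choice of couplings. So the $(v',u)$ entry has a pole of order at most $d(u,v')$ for every $s$. The same is then true of its derivative at $s=1$, which is $-xR_{v'v}R_{vu}$. This proves \eqref{33}. In particular $\prec$ is transitive, $d(u,u)\leq1$, and $d(u,v)=1$ if $u\prec v\prec u$.

\vspace{2mm}\noindent{\em Step 2: a flag in $Z$.} A gauge and a rescaling make all the couplings on $C$ equal to 1. We impose this from now on, and call $\varepsilon$ the vector of the other couplings. A Laurent coefficient which is not identically zero remains so as a function of $\varepsilon$. By Lemma \ref{gauge} it is enough to find a set of positive $\varepsilon$'s of positive measure which oscillates.

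For small complex $\varepsilon$, $\Pi$ is analytic, and at $\varepsilon=0$ it is the coordinate projection on $\C^O$. Hence $o\prec o$ for $o\in O$. Also, for small $\varepsilon$ the vectors $\Pi e_o$, $o\in O$, form a basis of $Z$, and a vector of $Z$ is determined by its coordinates in $O$.

Divide $O$ into classes $K_1,\dots,K_s$ of mutually related agents, numbered so that $K_i\ni o\prec o'\in K_j$ implies $i\leq j$. With the obvious meaning of $K_{\leq i}$ and $K_{>i}$, put for $0\le i\le s$
\[
\Dc_i=\{u:\ u\prec o\mbox{ for some }o\in K_{\leq i}\},\qquad \Uc_i=\{v:\ o\prec v\mbox{ for some }o\in K_{>i}\},
\]
and $Z_i=\mathrm{span}\{\Pi e_o:o\in K_{>i}\}$. By transitivity $\Dc_i\cap\Uc_i=\emptyset$. The vectors of $Z_i$ are supported in $\Uc_i$, and $\Uc_i\cap O=K_{>i}$. Counting dimensions, $Z_i$ consists of all the vectors of $Z$ which vanish on $K_{\leq i}$. Since the poles within a class are simple, we obtain
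\begin{equation}\label{34}
AZ_{i-1}\subseteq Z_i,\qquad\mbox{and}\qquad \Pi e_u\in Z_{i-1}\ \mbox{ if }u\notin\Dc_{i-1}.
\end{equation}

\vspace{2mm}\noindent{\em Step 3: the initial configuration.} Some arc $c\to o$ leaves $C$. Keeping only $C$ and this arc, $R_{o,c+1}$ is proportional to $1/(x(x^L-1))$. Thus $\Dc_s\cap C\neq\emptyset$.

Reversing all the arcs is allowed by Lemma \ref{gauge}(ii), and exchanges $\Dc_s$ and $\Uc_0$. So we may assume that $|\Dc_s\cap C|>w$, or else that $|\Uc_0\cap C|\leq w$. In the first case let $i$ be the first index with $|\Dc_i\cap C|>w$. Otherwise let it be the first with $\Dc_i\cap C\neq\emptyset$. In both cases
\[
|\Dc_{i-1}\cap C|\leq w,\qquad |\Uc_i\cap C|\leq w,
\]
and there is an agent $c_*\in C\cap(\Dc_i\setminus\Dc_{i-1})$. We can therefore choose $T\subseteq C\setminus\Dc_{i-1}$, with $|T|=w+1$, containing $c_*$ and $\Uc_i\cap C$. We take $S=T\cup K_{>i}$. Then $\C^S=Z_i\oplus\C^T$, and $\Pi\,\C^T\subseteq Z_{i-1}$ by \eqref{34}.

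\vspace{2mm}\noindent{\em Step 4: the evolution.} The non zero eigenvalues $\mu_p$ are close to $\eta^p$, see \eqref{27}. For positive $\varepsilon$ we have $\mu_0=r$, while $\mu_1,\dots,\mu_w$ lie in the upper half plane and the others in the lower one. Choose eigenvectors $f_p$, $g_p$, analytic in $\varepsilon$, with $g_pf_p=1$.

By the Vandermonde property, $\C^T$ has a basis $y_0,\dots,y_w$, analytic in $\varepsilon$, with $g_py_q=\delta_{pq}$ for $0\leq p,q\leq w$. By the same property, at $\varepsilon=0$ we have $y_0(c)\neq0$ for all $c\in T$. If $\zeta$ is the wedge product of a basis of $Z_i$, then $\varphi_S$ is proportional to $\zeta\wedge y_1\wedge\dots\wedge y_w\wedge y_0$. The factor $\zeta$ does not evolve, because $A$ is nilpotent on the invariant space $Z_i$. Moreover $U(t)y_q=e^{-i\mu_qt}(f_q+o(1))$ for $q\geq1$, and, by \eqref{34},
\[
U(t)y_0=e^{-irt}f_0+\Pi y_0+o(1)\qquad\mbox{modulo }Z_i.
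\]
So, up to a phase and a constant,
\[
F(t)=\omega\wedge\big(e^{-irt}f_0+\Pi y_0\big),\qquad \omega=\zeta\wedge f_1\wedge\dots\wedge f_w.
\]
By Lemma \ref{perron}(ii), $A$ oscillates as soon as $\Pi y_0\notin Z_i$.

\vspace{2mm}\noindent{\em Step 5: absence of cancellations.} Take $o\in K_i$ with $c_*\prec o$. By \eqref{34} the vectors $A^n\Pi e_{c_*}$, $n\geq1$, vanish at $o$. So the pole of $R_{oc_*}$ is simple, and $\Pi_{oc_*}\not\equiv0$. It is enough to show that the analytic function
\begin{equation}\label{35}
(\Pi y_0)(o)=\sum_{c\in T}\Pi_{oc}\;y_0(c)
\end{equation}
of $\varepsilon$ is not identically zero, since it is then non zero for almost all small positive $\varepsilon$.

Let $\Delta$ be diagonal, with entries $\eta^c$ on $C$ and 1 on $O$. Then $\eta^{-1}\Delta A(\varepsilon)\Delta^{-1}=A(\sigma\varepsilon)$, where $\sigma$ multiplies each component of $\varepsilon$ by a root of unity. It follows that $\Pi_{oc}(\sigma\varepsilon)=\eta^{-c}\,\Pi_{oc}(\varepsilon)$. Hence the Taylor series of the $\Pi_{oc}$, for different $c$, have no monomial in common. As every $y_0(c)$ has a non zero constant term, the terms of lowest degree in \eqref{35} cannot cancel.
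\end{proof}

\subsection{Case 3: several strong components}

Suppose that $G$ has a cycle but is not strongly connected. Its strong components are convex. By Cases 1 and 2 and by Lemma \ref{gauge}(iii), we may assume that each of them is a single agent or has an odd cycle through all its agents.

Take a component $K_1$ containing a cycle. Reversing the arcs if necessary, $K_1$ has an immediate successor $K_2$ in the partial order of the components. Then $K_1\cup K_2$ is convex, and there is an arc $a\to b$ from $K_1$ to $K_2$. We can restrict to $K_1\cup K_2$. Write $|K_i|=2w_i+1$, with $w_1\geq1$ and $w_2\geq0$.

Put the coupling 1 on a spanning cycle of $K_1$ and on $a\to b$. Put a small $\delta>0$ on a spanning cycle of $K_2$, if $w_2>0$, and zero elsewhere. Call $A_1,A_2$ the diagonal blocks, $f_p,g_p$ the vectors \eqref{27} for $K_1$, and $f_p',g_p'$ those for $K_2$ (equal to 1 if $w_2=0$). The eigenvalues are simple, and exactly two are real, $r_1>r_2$. The right and left eigenvectors are
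\[
\begin{array}{lll}
\big(f_p,\ f_p(a)(\mu-A_2)^{-1}e_b\big),&\quad (g_p,\ 0),&\quad\mbox{for the eigenvalues $\mu$ of }A_1,\\[1mm]
(0,\ f'_p),&\quad \big(g_p'(b)\,e_a^T(\mu-A_1)^{-1},\ g'_p\big),&\quad\mbox{for the eigenvalues $\mu$ of }A_2.
\end{array}
\]
As $\delta\to0$, the two vectors containing a resolvent tend to $(f_p,\,f_p(a+1)e_b)$ and $(-g'_p(b)e_{a+1}^T,\,g'_p)$. If $w_2=0$ they are equal to these.

We use \eqref{26} with $h=0$, so that $|I|=w_1+w_2$. Choose $S$ with $w_1+1$ agents in $K_1$, including $a+1$, and $w_2$ agents in $K_2$, excluding $b$. Choose $Y$ with $w_1$ agents in $K_1$, excluding $a+1$, and $w_2+1$ agents in $K_2$, including $b$. In the limit $\delta\to0$, each of the minors
\[
(g_I\wedge g_{r_1})_S,\quad (g_I\wedge g_{r_2})_S,\quad (f_I\wedge f_{r_1})_Y,\quad (f_I\wedge f_{r_2})_Y,\quad (f_I\wedge f_{r_1})_S
\]
is block triangular, and is a product of two minors with the Vandermonde property. In the second one the agent $a+1$ plays the role of $b$, and in the third one $b$ plays the role of $a+1$. So all five are non zero for small $\delta$, and then on an open set of positive couplings.

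On the other hand $(f_I\wedge f_{r_2})_S=0$ for all these couplings, because only $w_1$ of the factors are non zero on $K_1$. Starting from $\varphi_S$ we thus have $c_+(S)\neq0=c_-(S)$ and $c_+(Y)c_-(Y)\neq0$. Formula \eqref{25} for $X=S$ would force $\langle c_+,c_-\rangle=0$, while for $X=Y$ it would force $\langle c_+,c_-\rangle\neq0$. Hence these couplings oscillate, and Theorem \ref{thmA} is proved.

\section{All couplings}\label{sect4}

By Theorem \ref{thmA} we only have to examine the networks of type (b). Fix a cycle through all the agents, and call {\em chords} the other arcs. Each chord, together with a part of this cycle, forms a cycle of odd length $\ell$, with $3\leq\ell\leq N-2$. If we keep only the long cycle, with unit couplings, and one chord, with coupling $a$, the characteristic polynomial is
\begin{equation}\label{41}
P_a(x)=x^N-a\,x^m-1,\qquad m=N-\ell\ \mbox{ even}.
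\end{equation}

\subsection{The roots of a trinomial}

\begin{lemma}\label{cross}
For $a\geq0$ the roots of $P_a$ are simple, exactly one is real, and no two have the same argument. Let $z_1(a),\dots,z_{(N-1)/2}(a)$ be the roots in the upper half plane, ordered by increasing argument. If $(N,\ell)\neq(7,3)$, there are $i,j$ such that $\im z_i(a)-\im z_j(a)$ takes both signs for $a>0$.
\end{lemma}

\begin{proof}
The count of real roots was made after \eqref{31}. The other claims of the first sentence are clear for $a=0$, so let $a>0$. A multiple root would satisfy $x^\ell=am/N\in(0,a)$, and so $x^m=1/(x^\ell-a)<0$. This contradicts $(x^m)^\ell=(x^\ell)^m>0$, since $\ell$ is odd.

A root $\rho e^{i\theta}$ satisfies $x^\ell-x^{-m}=a$, and hence $\rho^N\sin\ell\theta+\sin m\theta=0$. If two different values of $\rho$ occur for the same $\theta$, both sines vanish. Then $e^{i\ell\theta}=\pm1$ and, by parity, $e^{im\theta}=1$. The equation becomes $\pm\rho^\ell-\rho^{-m}=a$, which has at most one positive solution. So the arguments are different, and the $z_j(a)$ are continuous, with $z_j(0)=e^{2\pi ij/N}$.

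When $a\to\infty$ there are $\ell$ large roots, asymptotic to the $\ell$-th roots of $a$, and $m$ small roots, asymptotic to the $m$-th roots of $-1/a$. In the upper half plane their limiting arguments are $2\pi p/\ell$ and $(2q-1)\pi/m$, respectively.

Let $\ell\geq5$. There are large roots with limiting arguments $2\pi/\ell\leq2\pi/5$ and $\pi-\pi/\ell\geq4\pi/5$. Between them lies a small root: its limiting argument is $\pi/2$ if $m\equiv2$ mod 4, and $\pi/2+\pi/m\leq 3\pi/4$ if $m\equiv0$ mod 4. So there are $i<j<p$ with $\im z_j<\min(\im z_i,\im z_p)$ for large $a$. At $a=0$ the opposite strict inequality holds, by concavity of the sine.

Let $\ell=3$. The upper half plane contains only one large root, with limiting argument $2\pi/3$. Its index is $1+\#\{q\geq1:q<m/3+1/2\}$, which is the integer nearest to $N/3$. At $a=0$ the unique highest root has as index the integer nearest to $N/4$. These two integers can coincide only if $N/12\leq1/3+1/4$, that is, if $N\leq7$. For $N=5$ they are 2 and 1. So for $N\neq7$ the highest root changes.
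\end{proof}

The case left out is a true exception.

\begin{lemma}\label{seven}
If $a,b>0$, the seven roots of $x^7-ax^4-b$ have pairwise different imaginary parts.
\end{lemma}

\begin{proof}
By rescaling and Lemma \ref{cross}, the roots are simple and only one is real. So, if the claim fails, there are four roots $c\pm\delta\pm iy$, with $c,\delta,y$ real and $\delta y\neq0$. If $c=0$, the odd part $x^7$ of the polynomial vanishes at $\delta+iy$, which is impossible. We can therefore substitute $x\mapsto cx$ and assume $c=1$. This replaces $a,b$ by $a/c^3$, $b/c^7$, and we retain only the condition $ab>0$.

Put $x=1+s$ and $u=s^2$. The polynomial becomes $P_0(u)+sP_1(u)$, where
\begin{align*}
P_0(u)&=7u^3+(35-a)u^2+(21-6a)u+1-a-b,\\
P_1(u)&=u^3+21u^2+(35-4a)u+7-4a.
\end{align*}
Both vanish at the non real point $(\delta+iy)^2$. So they are divisible by a real polynomial $u^2+\alpha u+\beta$ with $\alpha^2<4\beta$. Writing $P_1=(u^2+\alpha u+\beta)(u+\tau)$ we find
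\begin{equation}\label{42}
\alpha+\tau=21,\qquad \beta+\alpha\tau=35-4a,\qquad \beta\tau=7-4a.
\end{equation}
Moreover $7P_1-P_0=(112+a)u^2+(224-22a)u+48-27a+b$ must be equal to $(112+a)(u^2+\alpha u+\beta)$. This gives
\begin{equation}\label{43}
(112+a)(22+\alpha)=2688,\qquad b=(112+a)\beta-48+27a.
\end{equation}
From \eqref{42} we have $(\tau-1)\beta=\alpha\tau-28$, and therefore
\[
(\tau-1)(\alpha^2-4\beta)=(\tau-1)(\alpha-2)^2+32.
\]
Since $\alpha^2<4\beta$, this forces $\tau<1$. Then $\alpha>20$ and $\beta>100$, and \eqref{43} gives $a<-48$. Now $\beta\tau=7-4a>0$ implies $\tau>0$, so that $\alpha<21$ and $112+a>2688/43>62$. In particular $a>-50$, and
\[
b>6200-48-1350>0.
\]
Hence $ab<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

{\em Sufficiency.} Acyclic networks are covered by Lemma \ref{suff}. On an odd ring the eigenvalues are a positive multiple of the $N$-th roots of unity, whose imaginary parts are all different. In an exceptional heptagon every forward arc advances by one step. So its cycles are the long one and one triangle for each chord, and they all contain the agent 2. By \eqref{31} the characteristic polynomial is $x^7-ax^4-b$ with $a,b>0$. Lemmas \ref{seven} and \ref{suff} apply.

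\vspace{2mm}\noindent{\em Necessity.} Let $G$ be of type (b), with a chord for which $(N,\ell)\neq(7,3)$. Label the agents by $\mathbb Z_N$ so that this chord is $\ell-1\to0$. Give the coupling 1 to the long cycle, $a$ to this chord and $\varepsilon>0$ to the other chords, if any.

Lemma \ref{cross} gives an interval $[a_0,a_1]\subset(0,\infty)$ at whose ends $\im z_i-\im z_j$ has opposite signs. For small $\varepsilon$, and for all $a$ in this interval, the eigenvalues are simple, continuous in $(a,\varepsilon)$ and close to the roots of $P_a$. So there is $a_\varepsilon\in[a_0,a_1]$ for which two of them have the same imaginary part $h>0$. Let $I$ be the set of the eigenvalues above this level. Among those on the level, let $\mu_+$ and $\mu_-$ have the largest and the smallest real part. Along a sequence $\varepsilon\to0$ we may assume that $a_\varepsilon$ converges, and that the labels of $I$, $\mu_+$ and $\mu_-$ are constant. Put $k=|I|+1\leq(N-1)/2$.

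In the limit the eigenvectors are, up to normalization,
\[
f_\mu(j)=\mu^{-j},\qquad g_\mu(\ell+j)=\mu^{j},\qquad j=0,\dots,N-1.
\]
Take $S=\{\ell,\dots,\ell+k-1\}$, $X=\{0,\dots,k-1\}$ and $X'=\{1,\dots,k\}$. The minors of $g_I\wedge g_{\mu_\pm}$ on $S$, and of $f_I\wedge f_{\mu_\pm}$ on $X$ and $X'$, tend to non zero multiples of Vandermonde determinants with distinct nodes. By \eqref{26},
\[
\frac{\overline{c_+(X')}\,c_-(X')}{\overline{c_+(X)}\,c_-(X)}\ \longrightarrow\ \frac{1}{\overline{\mu_+}\,\mu_-}\,\prod_{\mu\in I}|\mu|^{-2},
\]
with the limiting eigenvalues on the right. This number is not in $[0,\infty)$, because different roots of $P_a$ have different arguments. But \eqref{25} would make the left-hand side equal to $p_{X'}/p_X$. So the couplings oscillate for small $\varepsilon$ in the sequence. By Lemma \ref{gauge}(i), some choice of couplings does not settle.

We are left with the odd rings, and with networks with $N=7$ all of whose chords have the form $j+2\to j$, for $j$ in some non empty set $J\subseteq\mathbb Z_7$. The triangles $\{j,j+1,j+2\}$, $j\in J$, must meet pairwise. So the differences of distinct elements of $J$ are $\pm1$ or $\pm2$. Up to a rotation, $J$ is $\{0\}$, $\{0,1\}$, $\{0,2\}$ or $\{0,1,2\}$. This is the list \eqref{23}. \hfill$\square$

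\subsection{Proof of Corollary \ref{corC}}

Acyclic networks are covered by Lemma \ref{suff}. For the ring with three agents, $H$ has the eigenvalues of $A$ on the sector with one quantum, those of $-A$ on the sector with two, and zero on the other two sectors. So the component of $F$ in each sector has at most one frequency. Each $|F_X(t)|$ is then constant, and the $n_j(t)$ converge.

By Theorem \ref{thmB}, it remains to exclude the odd rings with $N\geq5$ and the exceptional heptagons. Take couplings close to those of the unit ring, and let $\mu_1,\mu_2$ be the eigenvalues close to $\eta,\eta^2$, with eigenvectors $f_1,f_2$. The vectors $f_p\wedge\overline{f_p}$, $p=1,2$, are eigenvectors of $H$ with the different real eigenvalues $2\re\mu_p$. By \eqref{27} and continuity, both have a non zero component on $X=\{0,1\}$. Let $\Psi(0)$ be a non trivial combination of them with $\Psi_X(0)=0$. Then $p_X(t)$ is periodic and vanishes at $t=0$, but not identically. Lemma \ref{gauge}(i) concludes the proof. \hfill$\square$

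\section{An application to information dynamics}\label{sect5}

\subsection{A ring with a listener}

The Hamiltonian $H_a=b_2^\dagger b_1+b_3^\dagger b_2+b_1^\dagger b_3$ was shown in \cite{bag} to spread the information uniformly among three agents. Let us add a fourth agent who receives and never transmits, taking $H=H_a+b_4^\dagger b_3$ and $S=\{1,2\}$. With $\eta=e^{2\pi i/3}$, the eigenvectors for the eigenvalues $\eta$, $1$ and $0$ are
\[
\begin{array}{lll}
f_\eta=(1,\eta^{-1},\eta^{-2},1)^T,&\quad f_1=(1,1,1,1)^T,&\quad f_0=(0,0,0,1)^T,\\[1mm]
g_\eta=\frac13(1,\eta,\eta^2,0),&\quad g_1=\frac13(1,1,1,0),&\quad g_0=(-1,0,0,1).
\end{array}
\]
By \eqref{26}, $F(t)$ is proportional to $f_\eta\wedge(\kappa e^{-it}f_1+f_0)$, with $\kappa=(\eta^{-1}-1)/3$. The three components not involving the listener have modulus one. The squared moduli of the other three are $1$, $2-2\cos t$ and $2-2\cos(t-\pi/3)$. Therefore
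\[
n_4(t)=1-\frac{3}{8-2\sqrt3\,\cos(t-\pi/6)}+o(1).
\]
The information of the listener keeps rising and falling, between about $0.34$ and $0.74$, although no arc leaves this agent. So one-directional terms in $H$ do not guarantee a one-directional flow.

\subsection{Odd rings}

We now extend the Hamiltonians $H_a$ and $H_b$ of \cite{bag} to
\[
H=\sum_{j\in\mathbb Z_N}\lambda_j\,b_{j+1}^\dagger b_j,\qquad N\mbox{ odd}.
\]
Let $\lambda$ be the geometric mean of the $\lambda_j$'s. Define $d_j>0$, up to a common factor, by $d_{j+1}/d_j=\lambda_j/\lambda$.

\begin{prop}
Let $1\leq k\leq N-1$. For every initial configuration with $k$ informed agents, and for $|X|=k$,
\begin{equation}\label{51}
\lim_{t\to\infty}p_X(t)=\frac1{\Xi}\prod_{j\in X}d_j^2\prod_{\substack{i,j\in X\\ i<j}}\sin^2\frac{\pi(j-i)}N,
\end{equation}
where $\Xi$ is a normalization constant. The error is $O(e^{-\Gamma t})$, with $\Gamma=2\lambda\sin\frac{\pi k}N\sin\frac\pi{2N}$. Every profile with $0<n_j<1$ and $\sum_jn_j=k$ is the limit of $(n_j(t))_j$ for exactly one choice of the $\lambda_j$'s, up to a common factor. In particular, $n_j(\infty)=k/N$ for all $j$ if and only if the $\lambda_j$'s are all equal.
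\end{prop}

\begin{proof}
The matrix $A/\lambda$ is the transform of the unit ring by the gauge $D=\mathrm{diag}(d_j)$. The imaginary parts of the eigenvalues of $A$, in decreasing order, are $\lambda\cos\frac{(2q-1)\pi}{2N}$, $q=1,\dots,N$. The first $k$ correspond to the $k$ integers $p$ nearest to $N/4$, which are consecutive. By the Vandermonde property every $\varphi_S$ has a non zero component along the product of these modes. The squared modulus of its minor on $X$ gives \eqref{51}, and $\Gamma$ is the gap between the values for $q=k$ and $q=k+1$.

The rest is the usual argument for exponential families, \cite{bn}. Put $\theta_j=\log d_j^2$, normalized by $\sum_j\theta_j=0$. Then $n_j(\infty)=\partial\log\Xi/\partial\theta_j$. All the $k$-subsets have positive weight in \eqref{51}, so $\log\Xi$ is strictly convex on the hyperplane $\sum_j\theta_j=0$. A profile $n$ as in the statement lies in the relative interior of the convex hull of the indicator vectors of these subsets. Hence $\log\Xi-\theta\cdot n$ tends to $+\infty$ at infinity in the hyperplane, and has a unique critical point there. By rotational symmetry, $\theta=0$ gives the uniform profile.
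\end{proof}

For $N=3$ and $k=2$ we get $n_j(\infty)=1-d_j^{-2}/\sum_id_i^{-2}$. This is a closed formula for the asymptotic values which are plotted, for three choices of the couplings, in Figure 2 of \cite{bag}.

\section{Conclusions}\label{sect6}

We have found the networks on which the normalized one-directional dynamics of fermionic agents leads to a final decision. The answer depends on how robust the decision is required to be. If almost all couplings and all configurations are considered, feedback is allowed only through odd cycles which meet pairwise, one of which involves all the agents. If all couplings are considered, only the odd rings and four heptagons remain, besides the acyclic networks. If arbitrary initial vectors are admitted as well, the only network with feedback is the three-agent ring of \cite{bag}.

Our proofs use the positivity of the couplings and the anticommutation relations. They do not cover Hamiltonians with free terms $\omega_jN_j$, or agents with more than two levels on networks with cycles. For these systems the classification remains open.

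\end{document}
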